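\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{known}[lemma]{Theorem}
\newcommand{\rc}{\mathrm{RC}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\defn}[1]{\textit{\textbf{#1}}}
\numberwithin{equation}{section}

\begin{document}
\title{On affine groups of large relational complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
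Let $G=V\rtimes G_0$, where $V=\F_q^d$ and $G_0\le\GL_d(q)$ is irreducible. Del Valle, Gill and Spiga proved that the relational complexity $\rc(G)$ is at most $d+2$, or $d+1$ when $q=2$, and classified the groups attaining these bounds. We study the values below the maximum. When $G_0$ is primitive as a linear group, we determine $\rc(G)$ up to an error $O(\sqrt d)$, and this error term is best possible. For such groups and large $d$ we prove that either $\rc(G)\le d/2+3$ or $\rc(G)\in\{d,d+1,d+2\}$. The bound $d/2+3$ is sharp, and we list the groups exceeding it together with their exact relational complexity. No such gap exists for imprimitive $G_0$. For arbitrary irreducible $G_0$ and $d\ge16$, we classify the groups with $\rc(G)\ge d+1$.
\end{abstract}

\maketitle

\section{Introduction}

The relational complexity of a permutation group measures how many entries one must inspect at a time to decide whether two tuples lie in the same orbit. Cherlin~\cite{Ch00,Ch16} has asked for a description of the primitive groups for which this number is very small or very large. Those with the smallest value, two, were determined by Gill, Liebeck and Spiga~\cite{GLieSp}. Here we consider large values, for groups of affine type.

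We first recall the definitions. Let $G$ act on a finite set $\Omega$, and let $I,J\in\Omega^n$. For $r\le n$, we call $I$ and $J$ \defn{$r$-equivalent}, and write $I\sim_rJ$, if each subtuple of $I$ of length $r$ is in the same $G$-orbit as the subtuple of $J$ in the same positions. We call them \defn{equivalent} if $I\sim_nJ$. The \defn{relational complexity} $\rc(G)$ is the least $r\ge2$ for which $r$-equivalent tuples are always equivalent. A subset of $\Omega$ is \defn{independent} if removing any one of its points enlarges its pointwise stabilizer, and the \defn{height} $\H(G)$ is the largest size of such a subset.

A primitive group of degree $n$ that is not large-base has relational complexity less than $5\log_2n+1$, by work of Gill, Lod\`a and Spiga~\cite{GLS} and of Kelsey and Roney-Dougal~\cite{KRD}. For affine groups, del Valle, Gill and Spiga~\cite{dVGS} recently found the exact maximum. They showed that subgroups of $\AGL_d(q)$ have relational complexity at most $d+2$ if $q>2$ and at most $d+1$ if $q=2$, and they classified the cases of equality among the groups containing the translations and having irreducible point stabilizer. At the other extreme, a theorem of Brenner, del Valle and Roney-Dougal~\cite{BdVRD} gives a bound $O(\log d)$ when the point stabilizer is a soluble primitive linear group. Our aim is to describe what happens in between.

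\subsection{Main results}
Throughout, $q$ is a power of a prime $p$, $V=\F_q^d$, and
$$G=V\rtimes G_0\le\AGL_d(q).$$
We say that $G_0$ is \defn{primitive} if it is irreducible and permutes the summands of no non-trivial direct sum decomposition of $V$. Logarithms have base $2$, and all implied constants are absolute.

Let $m\ge10$, let $q_0$ be a power of $p$, and let $U_0=\F_{q_0}^m$. A \defn{standard group} of dimension $m$ is a subgroup $L$ of $\GL(U_0)$ from the following table, which also defines an overgroup $\widehat L$.
$$
\begin{array}{c|ccccc}
L&\SL_m(q_0)&\mathrm{Sp}_m(q_0)&\mathrm{SU}_m(\sqrt{q_0})&\Omega^\varepsilon_m(q_0)&\Alt(k)\\ \hline
\rule{0pt}{13pt}\widehat L&\GL_m(q_0)&\mathrm{Sp}_m(q_0)&\mathrm{GU}_m(\sqrt{q_0})&\mathrm{O}^\varepsilon_m(q_0)&\Sym(k)
\end{array}
$$
In the orthogonal case $m$ is even if $p=2$. In the last column $q_0=p$ and $U_0$ is the fully deleted permutation module, so $m\in\{k-1,k-2\}$.

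A normal subgroup $L$ of $G_0$ is \defn{natural} of dimension $m$ if it can be identified with a standard group of dimension $m$ so that $V$, as an $\F_pL$-module, is a direct sum of copies of $U_0$. Then $\widehat L$ also acts on $V$ (see Section~\ref{sec:standard}), and we call $L$ \defn{symmetric} if $L$ is alternating and $\widehat L\le G_0$. Let $m^*(G_0)$ be the largest dimension of a natural normal subgroup of $G_0$, and let $m(G_0)$ be the largest dimension of one that is not symmetric. Each is taken to be $0$ if there is no such subgroup, and otherwise divides $d$.

\begin{theorem}\label{t:asymp}
There is an absolute constant $c$ such that, whenever $G_0$ is primitive,
$$|\rc(G)-m(G_0)|\le c\sqrt d\qquad\text{and}\qquad|\H(G)-m^*(G_0)|\le c\sqrt d.$$
\end{theorem}

Thus $\rc(G)/d$ is always close to one of $1,\frac12,\frac13,\dots$ or to $0$. In the upper half of the range we can remove the error term.

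\begin{theorem}\label{t:gap}
There is an absolute constant $d_0$ such that, if $d\ge d_0$ and $G_0$ is primitive, then
$$\rc(G)>\frac d2+3\quad\text{if and only if}\quad m(G_0)=d.$$
Moreover, if $d\ge16$ and $G_0$ has a natural normal subgroup $L$ of dimension $d$ that is not symmetric, then
$$
\rc(G)=\begin{cases}
d+2&\text{if }L=\SL_d(q_0)<G_0\cap\GL_d(q_0),\\
d&\text{if $L$ is classical, $q_0=2$, $d$ is even and }\widehat L\le G_0,\\
d+1&\text{otherwise.}
\end{cases}
$$
\end{theorem}

The first line of this formula, and the cases with $q=2$ and value $d+1$, are due to~\cite{dVGS}. For $\AGL_d(q)$ and other classical examples see also~\cite{Ch00}.

In Section~\ref{sec:sharp} we show that neither $\sqrt d$ nor $d/2+3$ can be improved. We also show that primitivity cannot be dropped, since irreducible monomial groups come within $O(\log d)$ of every value between $2$ and $d$. The following does hold for all irreducible groups.

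\begin{corollary}\label{c:all}
Let $G_0$ be irreducible. Choose a decomposition $V=V_1\oplus\dots\oplus V_t$ permuted by $G_0$, with $t\ge1$ and $n=\dim V_1$ as small as possible, and let $G_1$ be the primitive group induced on $V_1$ by its stabilizer. Then
$$\frac{\rc(G)}d\le\frac{m^*(G_1)}n+O\Big(\frac1{\sqrt n}\Big).$$
\end{corollary}

Our last theorem extends the classification in~\cite{dVGS} to the value $d+1$ over every field. It applies to all primitive permutation groups of affine type with $d\ge16$. For a prime $\ell$ dividing $q-1$, let $D_\ell$ be the group of diagonal matrices in $\SL_d(q)$ of order dividing $\ell$. We identify $\Sym(d)$ with the group of permutation matrices.

\begin{theorem}\label{t:top}
Let $d\ge16$ and let $G_0$ be irreducible. Then $\rc(G)\ge d+1$ if and only if one of the following holds:
\begin{enumerate}
\item $G_0$ has a classical natural normal subgroup $L$ of dimension $d$, excluding the case where $q_0=2$, $d$ is even and $\widehat L\le G_0$;
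\item $G_0$ has an alternating natural normal subgroup of dimension $d$ that is not symmetric;
\item\label{monomial} for some prime $\ell$ dividing $q-1$, the group $G_0$ is conjugate to a group of monomial matrices that contains $D_\ell\rtimes\Alt(d)$ but not $\Sym(d)$.
\end{enumerate}
In the last two cases $\rc(G)=d+1$.
\end{theorem}

The proofs depend on the classification of finite simple groups. We have not computed $c$ or $d_0$, and we do not treat $d<16$ in Theorem~\ref{t:top}.

Theorem~\ref{t:asymp} is an analogue of the description by Liebeck and Shalev~\cite{LSh} of primitive linear groups with large base size. Like theirs, our proof starts with a reduction in the manner of Aschbacher~\cite{Asch}. The main tool is Lemma~\ref{l:degree}, which bounds chains of stabilizers by the dimension and degree of an invariant variety in the dual space. B\'ezout's theorem was applied to such chains earlier by Gill and Liebeck~\cite{GL}, who used the degrees of the stabilizers themselves.

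\subsection{Structure of the paper}
Section~\ref{sec:prelim} contains background material. In Section~\ref{sec:var} we prove the geometric bounds, and in Section~\ref{sec:structure} we apply them to primitive linear groups. Theorem~\ref{t:asymp} is proved in Section~\ref{sec:asymp}, Theorem~\ref{t:gap} in Section~\ref{sec:exact}, and Theorem~\ref{t:top} in Section~\ref{sec:top}. Section~\ref{sec:sharp} gives the examples showing sharpness.

\section{Irredundant sequences and critical pairs}\label{sec:prelim}

Let $\K$ be the algebraic closure of $\F_p$. A bar over a vector space denotes extension of scalars to $\K$. Linear groups are regarded as permutation groups on vectors.

\subsection{Irredundant sequences}
A sequence of points $\omega_1,\dots,\omega_h$ is \defn{irredundant} for a finite group $H$ if $H>H_{\omega_1}>\dots>H_{\omega_1,\dots,\omega_h}$. Let $\I(H)$ be the largest length of such a sequence, and let $\len(H)$ be the largest length of a chain of subgroups of $H$. Enlarging the group or extending scalars cannot decrease $\I(H)$, and $\I(H)$ is at most the dimension when $H$ is linear. For $N\unlhd H$ and $S\le H$ we have
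\begin{equation}\label{e:len}
\I(H)\le\I(N)+\len(H/N),\qquad\len(H)\le\len(S)+\log|H:S|.
\end{equation}
The first inequality is~\cite[Lemma~2.8]{GLS}. For the second, along a descending chain $(H_i)$ the index $|H_i:H_i\cap S|$ never increases, and it is at least halved whenever $H_i\cap S$ does not decrease. We also use the bound $\len(\Sym(k))<3k/2$ from~\cite{CST}.

By~\cite[Lemma~2.1]{GLS}, a non-trivial group has relational complexity at most one more than its height. Hence
\begin{equation}\label{e:rc}
\rc(G)\le\H(G)+1\le\I(G_0)+2,\qquad\rc(G_0)\le\rc(G)\le\rc(G_0)+1.
\end{equation}
The last two inequalities follow by adjoining $0$ to a tuple, and by translating its first entry to $0$, respectively.

\subsection{Critical pairs}
We need the following part of~\cite[Theorems~1 and~2]{dVGS}.

\begin{known}\label{t:dvgs}
Every subgroup of $\AGL_d(q)$ has relational complexity at most $d+2$. If $d\ge3$ and $G_0$ is irreducible, then $\rc(G)=d+2$ if and only if, up to conjugacy, $\SL_d(q_0)\unlhd G_0$ and $\SL_d(q_0)<G_0\cap\GL_d(q_0)$ for some subfield $\F_{q_0}$ of $\F_q$.
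\end{known}

A group of relational complexity $r\ge3$ has a \defn{critical pair}, that is, a pair of inequivalent $r$-tuples that are $(r-1)$-equivalent.

\begin{lemma}\label{l:critical}
Suppose that $d\ge3$ and $r=\rc(G)\ge d+1$. There is a critical pair $I=(P_1,\dots,P_r)$, $J=(Q_1,\dots,Q_r)$ with $P_1=0$ and $P_j=Q_j$ for $j<r$, and there are $g_1,\dots,g_r\in G$, with $g_r=1$, such that $P_j^{g_i}=Q_j$ if and only if $j\ne i$. For $i<r$, the linear part of $g_i$ is non-trivial and its fixed space has codimension at most $2$.
\end{lemma}

\begin{proof}
The first assertion follows by replacing the tuples of any critical pair with equivalent ones. For $i<r$, the element $g_i$ moves $P_i$ and fixes the other points among $P_1,\dots,P_{r-1}$. So these $r-1$ points are affinely independent, and $g_i$ fixes pointwise an affine subspace of dimension $r-3\ge d-2$.
\end{proof}

A bound of the next kind is due to Cherlin, Martin and Saracino~\cite{CMS}. We include a short proof.

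\begin{lemma}\label{l:wreath}
In its product action, $A\wr\Sym(t)$ has relational complexity at most $\rc(A)\log(2t)$.
\end{lemma}

\begin{proof}
Two tuples are equivalent if and only if their $t$ projections give the same multiset of $A$-orbits. Suppose that $I$ and $J$ are inequivalent, and let $\mathcal O$ be the set of $A$-orbits whose two multiplicities differ, so $|\mathcal O|\le2t$. Some set of at most $\rc(A)$ positions separates two members of $\mathcal O$. Partition $\mathcal O$ according to restriction to these positions, pass to a smallest part, and repeat. After at most $\log(2t)$ steps one orbit remains. On the union of the chosen positions its restriction differs from that of every other member of $\mathcal O$. So $I$ and $J$ are inequivalent on these positions.
\end{proof}

\subsection{Standard groups}\label{sec:standard}
A standard group $L$ is quasisimple and absolutely irreducible, and its traces generate $\F_{q_0}$; see~\cite[Sections~2.10 and~5.3]{KL}. Hence $U_0$ is irreducible over $\F_p$, and the $\F_p$-span of $L$ is $\End_{\F_{q_0}}(U_0)$. As this algebra contains $\widehat L$, the action of a natural normal subgroup on $V$ extends canonically to $\widehat L$.

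If $L$ is natural of dimension $m$, then $\overline V$ is a direct sum of Galois conjugates of $\overline{U_0}$, so $m$ divides $d$. If a subgroup of $\GL_m(E)$, with $E$ a finite field, is conjugate in $\GL_m(\K)$ to a standard group, then $\F_{q_0}\le E$, and the two groups are conjugate in $\GL_m(E)$ by the Noether--Deuring theorem. In particular, when $m=d$ we may assume that $V=U_0\otimes_{\F_{q_0}}\F_q$. In that case $L$ is the only quasisimple normal subgroup of $G_0$, since its centralizer is scalar.

We regard $\SL_m(q_0)$ as preserving the zero form. Then $\widehat L$ is the full isometry group in all classical cases, and by Witt's lemma every isometry between subspaces of $U_0$ extends to an element of $\widehat L$.

\section{Irredundant sequences and invariant varieties}\label{sec:var}

In this section all vector spaces are over $\K$ and $H$ is a finite group.

\begin{lemma}\label{l:tensor}
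If $H\le\GL(U)\otimes\GL(W)$, where $\dim U=a$ and $\dim W=b$, then $\I(H)\le a+b-1$.
\end{lemma}

\begin{proof}
Identify $U\otimes W$ with the space of $a\times b$ matrices, on which elements of $H$ act by $X\mapsto A^{-1}XB$. Let $X_1,\dots,X_h$ be irredundant. There are pairs $(A_i,B_i)$ such that $A_iX_j-X_jB_i$ is zero for $j<i$ and non-zero for $j=i$. As $\K$ is infinite, there are a row vector $x$ and a column vector $y$ with $x(A_iX_i-X_iB_i)y\ne0$ for all $i$. The functionals $X\mapsto x(A_iX-XB_i)y$ are then linearly independent. They all vanish on $\{X\mid xX=0,\ Xy=0\}$, which has codimension $a+b-1$.
\end{proof}

We call a closed subvariety $X$ of a projective space \defn{spanning} if it is irreducible and lies in no hyperplane, and we set
$$\kappa(X)=1+\dim X+\log\deg X.$$

\begin{lemma}\label{l:degree}
If $H\le\GL(U)$ preserves a spanning subvariety $X$ of $\mathbb P(U^*)$, then $\I(H)\le\kappa(X)$.
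\end{lemma}

\begin{proof}
Let $Y\subseteq U^*$ be the cone over $X$, and put $N=\dim Y=1+\dim X$. Since $Y$ spans $U^*$, we may regard $U$ as a subspace of the function field $\K(Y)$. It generates this field, and the action of $H$ on $U$ extends to an action by field automorphisms.

Let $v_1,\dots,v_h$ be irredundant and put $K_i=\K(v_1,\dots,v_i)$. The $v_i$ that are transcendental over $K_{i-1}$ are algebraically independent, so they extend to a transcendence basis $B\subseteq U$ of $\K(Y)$. In particular there are at most $N$ of them. For every $i$, the field $K_{i-1}(B)$ is purely transcendental over $K_{i-1}$.

Suppose that $v_i$ is algebraic over $K_{i-1}$. Some element of $H$ fixes $K_{i-1}$ pointwise and moves $v_i$, so the minimal polynomial of $v_i$ has at least two distinct roots. This polynomial remains irreducible over $K_{i-1}(B)$. Hence $K_i(B)$ has separable degree at least $2$ over $K_{i-1}(B)$.

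It follows that $\K(Y)$ has separable degree at least $2^{h-N}$ over $\K(B)$. This degree is the number of points in a general fibre of the linear map $Y\to\K^N$ given by $B$. Such a fibre is a finite intersection of $Y$ with an affine subspace, so it has at most $\deg X$ points by B\'ezout's inequality~\cite[Theorem~1]{Heintz}. Thus $h\le N+\log\deg X$.
\end{proof}

\begin{lemma}\label{l:factors}
Let $H\le\GL(U)\otimes\GL(W)$, and let $P$ be the image of $H$ in $\PGL(U)$.
\begin{enumerate}
\item\label{f1} $\I(H)\le\len(P)+\dim W$.
\item\label{f2} If $P$ preserves a spanning subvariety $X$ of $\mathbb P(U^*)$, then $\I(H)\le2(\kappa(X)+\dim W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel $N$ of $H\to P$ lies in $1\otimes\GL(W)$, so acts on a direct sum of copies of $W$. Each step in an irredundant sequence for $N$ enlarges the subspace of $W$ spanned by the components of the vectors chosen so far. So $\I(N)\le\dim W$, and~\eqref{f1} follows from~\eqref{e:len}.

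Put $x=\dim X$ and $b=\dim W$. The Segre product $X\times\mathbb P(W^*)$ is spanning and $H$-invariant. It has dimension $x+b-1$ and degree $\binom{x+b-1}x\deg X$. Therefore
\begin{equation}\label{e:segre}
\kappa(X\times\mathbb P(W^*))\le2(\kappa(X)+b),
\end{equation}
and~\eqref{f2} follows from Lemma~\ref{l:degree}.
\end{proof}

\begin{lemma}\label{l:small}
Let $H\le\GL(U_1)\otimes\dots\otimes\GL(U_s)$ and $n=\prod_i\dim U_i$. If $\dim U_i\le\sqrt n$ for all $i$, then $\I(H)\le10\sqrt n$.
\end{lemma}

\begin{proof}
We may assume $n>1$. Let $j$ be least with $\dim(U_1\otimes\dots\otimes U_j)>\sqrt n$. Grouping together the factors before $U_j$, and also those after it, we may assume that $s=3$. Now apply Lemma~\ref{l:factors}\eqref{f2} with $X=\mathbb P(U_1^*)\times\mathbb P(U_2^*)$, for which $\kappa(X)\le4\sqrt n$ by~\eqref{e:segre}.
\end{proof}

\begin{lemma}\label{l:highest}
There is an absolute constant $r_0\ge10$ with the following property. Let $\mathbf G$ be a simply connected simple algebraic group of rank $r$ over $\K$, and let $M$ be a non-trivial $p$-restricted irreducible module of dimension $a$. Then $\mathbf G$ preserves a spanning subvariety $X$ of $\mathbb P(M)$ with $\kappa(X)=O(\sqrt a)$, unless $r\ge r_0$ and $M$ is the natural module of a classical group or its dual.
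\end{lemma}

Here the natural module is the irreducible module of highest weight $\omega_1$.

\begin{proof}
Let $\lambda=\sum a_i\omega_i$ be the highest weight and $v$ a highest weight vector. Let $X$ be the orbit of $\langle v\rangle$, which is closed and spanning. Let $\Psi$ be the set of positive roots not orthogonal to $\lambda$, and put $N=|\Psi|$. The polynomial map
$$(t_\alpha)_{\alpha\in\Psi}\longmapsto v\prod_{\alpha\in\Psi}x_{-\alpha}(t_\alpha)$$
parametrizes a dense subset of $X$. Let $h$ be the sum of the fundamental coweights $\omega_i^\vee$ with $a_i\ne0$, so that $\langle\alpha,h\rangle\ge1$ for $\alpha\in\Psi$. The coefficient of $\prod t_\alpha^{n_\alpha}$ has weight $\lambda-\sum n_\alpha\alpha$. So the map has degree at most $D=\langle\lambda-w_0\lambda,h\rangle$, where $w_0$ is the longest element of the Weyl group $\mathcal W$. Pulling back a general linear section and applying B\'ezout's inequality gives $\deg X\le D^N$. Hence
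\begin{equation}\label{e:kappa}
\kappa(X)\le1+N(1+\log D).
\end{equation}

Choose $i$ with $u=a_i$ as large as possible. Since $u<p$, all of $\lambda,\lambda-\alpha_i,\dots,\lambda-u\alpha_i$ are weights of $M$, so $a>u$. Also $a\ge|\mathcal W\lambda|>r$. As $D=O(ur^3)$, we have $\log D=O(\log a)$. This settles the case of bounded rank, so let $\mathbf G$ be classical of large rank.

Write weights in the usual coordinates, and let $s(\mu)$ be the number of non-zero coordinates of a weight $\mu$. In type $A$, where coordinates are defined up to adding a constant, we take the least possible number. Then $N\le2rs(\lambda)$ and $N\le r^2$. Moreover, for an absolute constant $\epsilon>0$,
\begin{equation}\label{e:orbit}
|\mathcal W\mu|\ge\epsilon r^{\min\{s(\mu),5\}}.
\end{equation}
In types $B$, $C$ and $D$ this follows from $|\mathcal W\mu|\ge2^{s-1}\binom rs$, where $s=s(\mu)$. In type $A$ the orbit has size at least $\binom{r+1}j$ whenever some union of level sets of the coordinates has size $j$. We may take $j=s$ if $s\le5$, and we can arrange $5\le j\le r-4$ otherwise.

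If $s(\lambda)\ge5$, then~\eqref{e:kappa} and~\eqref{e:orbit} give $\kappa(X)=O(a^{2/5}\log a)$. If $s(\lambda)\in\{3,4\}$, they give $\kappa(X)=O(a^{1/3}\log a)$.

Suppose that $s(\lambda)\le2$. Then $\lambda$ involves only $\omega_1,\omega_2$ and, in type $A$, $\omega_{r-1},\omega_r$. Therefore $D=O(u)$ and $\kappa(X)=O(r\log(2u))$. The weights $\mu_j=\lambda-j\alpha_i$ with $0\le j\le u/2$ have different lengths, so lie in different $\mathcal W$-orbits. We have $s(\mu_j)\ge2$ unless coordinate $i$ or $i+1$ of $\mu_j$ vanishes, which happens for at most two values of $j$. At least one of these weights has $s(\mu_j)\ge2$. Indeed, we may take $j=0$ if $s(\lambda)=2$; and if $s(\lambda)=1$, then $u\ge2$ because $M$ is not natural or dual to natural, and we may take $j=1$. So~\eqref{e:orbit} gives $a\ge\epsilon r^2\max\{1,u/2-2\}$, and $\kappa(X)=O(\sqrt a)$.
\end{proof}

\section{Primitive linear groups having long irredundant sequences}\label{sec:structure}

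The goal of this section is the following result.

\begin{proposition}\label{p:structure}
There is an absolute constant $c_1$ such that the following holds. If $G_0$ is primitive and $\I(G_0)>c_1\sqrt d$, then $G_0$ has a natural normal subgroup of some dimension $m$, and there are positive integers $b\le\sqrt d$ and $e$ with $d=mbe$ and
$$\I(G_0)\le m+b-1+\len(C_e).$$
\end{proposition}

\subsection{Setup}
Let $G_0$ be primitive. Every unital subalgebra of $\End_{\F_q}(V)$ normalized by $G_0$ is simple. Indeed, its radical is zero by irreducibility, and its primitive central idempotents give a decomposition of $V$ permuted by $G_0$.

Let $E\ge\F_q$ be a maximal subfield of $\End_{\F_q}(V)$ normalized by $G_0$. Put $e=[E:\F_q]$, $n=d/e$ and $H={\bf C}_{G_0}(E)$. Then $G_0/H$ embeds in $C_e$, so
\begin{equation}\label{e:field}
\I(G_0)\le\I(H)+\len(C_e).
\end{equation}
In particular the proposition holds if $\I(H)=O(\sqrt n)$. We may assume that $n>1$.

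By the maximality of $E$, each $E$-subalgebra of $\End_E(V)$ normalized by $G_0$ has centre $E$, and so is a full matrix algebra over $E$. Its centralizer is also normalized by $G_0$. Hence $\End_E(V)=A_1\otimes_E\dots\otimes_EA_s$, where each $A_i=\End_E(U_i)$ is minimal among the $G_0$-invariant subalgebras properly containing $E$. By the Skolem--Noether theorem, $H\le\GL(U_1)\otimes\dots\otimes\GL(U_s)$.

By Lemma~\ref{l:small}, we may assume that $U=U_1$ has dimension $a>\sqrt n$. Write $V=U\otimes_EW$ and $b=\dim_EW$, so $b<\sqrt n$. Let $P$ be the image of $H$ in $\PGL(U)$. Since $G_0$ normalizes $A_1$, it acts on $P$. By Lemma~\ref{l:factors}\eqref{f1},
\begin{equation}\label{e:P}
\len(P)=O(\sqrt n)\quad\text{implies}\quad\I(H)=O(\sqrt n).
\end{equation}

\subsection{Reduction to almost simple groups}

\begin{lemma}\label{l:as}
Either $\I(H)=O(\sqrt n)$, or $P$ is almost simple and its socle $T$ is the image of an absolutely irreducible quasisimple subgroup $L$ of $\GL(U)$.
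\end{lemma}

\begin{proof}
By~\eqref{e:P} we may assume $P\ne1$. Let $M$ be a minimal non-trivial $G_0$-invariant subgroup of $P$, and let $\widetilde M$ be its preimage in $\GL(U)$. By the minimality of $A_1$, the group $\widetilde M$ spans $A_1$, so is absolutely irreducible. By Schur's lemma, taking commutators embeds ${\bf C}_P(M)$ in $\mathrm{Hom}(M,E^*)$.

Suppose that $M$ is abelian. Lifts of distinct elements of $M$ are then eigenvectors for the conjugation action of $M$ on $A_1$ with distinct characters. Hence $|M|\le a^2$, and $|P|\le|M|\,|\mathrm{Aut}(M)|\le|M|^{1+\log|M|}$. So $\len(P)=O(\log^2a)$ and~\eqref{e:P} applies.

Otherwise $\widetilde M'$ is a central product of quasisimple groups $L_1,\dots,L_t$, permuted transitively by $G_0$. Thus $\overline U$ is a tensor product of $t$ factors of dimension $a^{1/t}$, the $j$th being an irreducible module for $L_j$. The kernel of the action of $H$ on $\{L_1,\dots,L_t\}$ preserves each factor. If $t\ge2$, then Lemma~\ref{l:small} and~\eqref{e:len} give $\I(H)\le10\sqrt n+\frac32\log n$. If $t=1$, then $M$ is simple and ${\bf C}_P(M)=1$, as required.
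\end{proof}

\subsection{The almost simple case}
We keep the notation $T$ and $L$ from Lemma~\ref{l:as}.

\begin{lemma}\label{l:standard}
Either $\I(H)=O(\sqrt n)$, or $L$ is conjugate in $\GL(\overline U)$ to a standard group.
\end{lemma}

\begin{proof}
By~\eqref{e:P} we may ignore finitely many groups $T$.

Suppose that $T=\Alt(k)$. By results of James~\cite{James} and Wagner~\cite{Wagner}, there is an absolute constant $\epsilon>0$ such that every non-trivial irreducible projective representation of $T$, other than that on the fully deleted permutation module, has degree at least $\epsilon k^2$. So either $L$ is standard, or $\len(P)<3k/2=O(\sqrt a)$.

Suppose that $T$ is of Lie type of rank $r$ over a field of order $q_1$ prime to $p$. The bounds of Landazuri and Seitz~\cite{LaSe} give $a\ge q_1^{\epsilon r}$ for an absolute constant $\epsilon>0$. So $\len(P)\le\log|\mathrm{Aut}(T)|=O(r^2\log q_1)=O(\log^2a)$.

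Suppose finally that $T$ is of Lie type in characteristic $p$. Write $T=\mathbf G^F/{\bf Z}(\mathbf G^F)$, where $\mathbf G$ is simply connected of rank $r$ and $F$ commutes with the standard Frobenius map $\sigma$. By Steinberg's theorems~\cite[Section~5.4]{KL}, $L$ is the image of $\mathbf G^F$ in a representation of $\mathbf G$ on
$$\overline U=M_1\otimes\dots\otimes M_t,$$
where each $M_j$ is a Frobenius twist of a non-trivial $p$-restricted irreducible module. Let $P_0$ be the group of elements of $P$ inducing inner-diagonal automorphisms of $T$. Such automorphisms are induced by elements of $\mathbf G$, and $T$ has trivial centralizer in $\PGL(\overline U)$. So $P_0$ lies in the image of $\mathbf G$.

We claim that $|P:P_0|\le18a^2$. Let $f$ be the order of $\sigma$ on $T$, so that $|T|\ge p^{f/3}$. The group $\langle\sigma\rangle$ has index at most $6$ in $\mathrm{Aut}(T)/\mathrm{Inndiag}(T)$, by~\cite[Theorem~2.5.12]{GoLS}. Let its intersection with $P/P_0$ be $\langle\sigma^j\rangle$, where $j$ divides $f$. The $\mathbf G^F$-module $\overline U$ is isomorphic to its twist by $\sigma^j$, so the traces of $L$ lie in $\F_{p^j}$. Hence $L$ embeds in $\GL_a(p^j)$, and $f/3\le ja^2$. This proves the claim.

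By~\eqref{e:len}, it remains to bound $\I(H_0)$, where $H_0$ is the preimage of $P_0$ in $H$. This group preserves each factor of $M_1\otimes\dots\otimes M_t\otimes\overline W$. By Lemma~\ref{l:small} we may assume that $\dim M_1>\sqrt n$, so the product of the other factors has dimension less than $\sqrt n$. Twisting does not change the image of $\mathbf G$. So Lemma~\ref{l:highest}, applied to $M_1^*$, and Lemma~\ref{l:factors}\eqref{f2} give $\I(H_0)=O(\sqrt n)$, unless $r\ge r_0$ and $M_1$ is a twist of the natural module or its dual.

In that case $\dim M_1\le2r+1$. If $t\ge2$, then $\dim M_2\ge r+1$, so $(\dim M_1)^2\le2n$ and Lemma~\ref{l:tensor} gives $\I(H_0)=O(\sqrt n)$. If $t=1$, then $L$ is conjugate to a standard group.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:structure}]
By the last two lemmas, we may assume that $L$ is standard of dimension $m=a$. Lemma~\ref{l:tensor} gives $\I(H)\le m+b-1$, so the required inequality follows from~\eqref{e:field}. We must decide whether $L\otimes1$ lies in $G_0$.

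Let $N=H\cap(\GL(U)\otimes1)$. If $N\not\le E^*$, then the image of $N$ in $P$ contains $T$, so $L\otimes1\le(NE^*)'\le N$. Now $G_0$ normalizes $L\otimes1$, which is therefore a natural normal subgroup of dimension $m$ by Section~\ref{sec:standard}.

Suppose that $N\le E^*$. Then $P$ is a quotient of the image of $H$ in $\PGL(W)$. Since $T$ involves $\Alt(k)$ for $k=\lfloor m/2\rfloor-1$, so does the finite group $\GL(W)$. Choose $\ell\in\{3,5\}\setminus\{p\}$. A Sylow $\ell$-subgroup of $\GL(W)$ is monomial over $\K$. It is thus an extension of an abelian group on at most $b$ generators by a group of order at most $\ell^b$, and its elementary abelian sections have rank at most $2b$. Hence $\lfloor k/\ell\rfloor\le2b$. So $m=O(b)$ and $\I(H)=O(\sqrt n)$.
\end{proof}

\section{Natural normal subgroups and the proof of Theorem~\ref{t:asymp}}\label{sec:asymp}

\subsection{The lower bound}

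\begin{lemma}\label{l:lower}
If $G_0\le\GL_d(q)$ has a natural normal subgroup $L$ of dimension $m$ that is not symmetric, then $\rc(G_0)\ge m-3$.
\end{lemma}

\begin{proof}
Suppose that $L$ is classical, and fix a copy of $U_0$ in $V$. Write $U_0=U_1\perp\Pi_1\perp\Pi_2$, where $\Pi_1$ and $\Pi_2$ are hyperbolic planes, or arbitrary planes in the linear case. Choose a basis $u_1,\dots,u_{m-4}$ of $U_1$ with sum $u$, and a non-zero singular vector $z\in\Pi_1$. Put
$$I=(u_1,\dots,u_{m-4},u),\qquad J=(u_1,\dots,u_{m-4},u+z).$$
These tuples are inequivalent, since $G_0$ acts additively. After deleting any one position, they are related by an isometry of the form $x\mapsto x+\varphi(x)z$ defined on $U_1$. This extends to an isometry of $U_1\perp\Pi_1$. The isometry group of $\Pi_2$ maps onto $\widehat L/L$, so it extends further to an element of $L$. Hence $I\sim_{m-4}J$.

Suppose that $L$ is alternating, and write $V=U_0\otimes_{\F_p}W$. Each transposition fixes a hyperplane of $U_0$ pointwise, and these hyperplanes intersect trivially. So there are transpositions $\tau_1,\dots,\tau_m$ and a basis $u_1,\dots,u_m$ of $U_0$ such that $\tau_i$ fixes $u_j$ for $j\ne i$. Let $I$ list all the vectors $u_j\otimes w$ with $w\in W$, and let $J=I^{\tau_1}$. The tuples are inequivalent, as $I$ spans $V$ and $\tau_1\notin G_0$. Any $m-1$ entries of $I$ are fixed by some $\tau_i$, and then $\tau_i\tau_1\in L$ maps them to the corresponding entries of $J$. So $\rc(G_0)\ge m$.
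\end{proof}

\subsection{Symmetric normal subgroups}
Let $W$ be an $\F_q$-space and write $[k]=\{1,\dots,k\}$. We regard $W^k/W$ as the space of maps $[k]\to W$ modulo constants. An element $(\sigma,g)$ of $\Sym(k)\times\GL(W)$ sends $x$ to the map $\alpha^\sigma\mapsto x(\alpha)g$.

\begin{lemma}\label{l:sym}
Let $w=\dim W$ with $1\le w<k$, and let $C\le\GL(W)$. Then $H=\Sym(k)\times C$, acting on $W^k/W$, has relational complexity $O(\sqrt{kw})$.
\end{lemma}

\begin{proof}
Let $(x_1,\dots,x_r)$, $(y_1,\dots,y_r)$ be a critical pair. For $T\subseteq[r]$, say that $\alpha,\beta\in[k]$ are in the same \defn{$T$-class} if $x_i(\alpha)=x_i(\beta)$ for all $i\in T$. Let $H_T$ be the pointwise stabilizer of $\{x_i\mid i\in T\}$, and let $M_T$ be the set of elements of $H$ mapping $x_i$ to $y_i$ for all $i\in T$. Then $M_T$ is a coset of $H_T$ for $T\ne[r]$, and $M_{[r]}$ is empty.

Let $W'$ be the span of all the differences $x_i(\alpha)-x_i(\beta)$. There is a set $T_0$ of size at most $w+\log k$ such that the differences with $i\in T_0$ span $W'$, and some $T_0$-class $A$ is also an $[r]$-class. To arrange the second property, repeatedly add an index that splits the current class and pass to a smallest part. We may assume that $T_0\ne[r]$ and that $x_i=y_i$ for $i\in T_0$. Fix $\alpha_0\in A$.

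Let $\pi$ be the action of $H_{T_0}$ on the set of $T_0$-classes, and let $Q$ be its image. If $h=(\sigma,g)\in H_{T_0}$, then
$$(x_i(\alpha)-x_i(\alpha_0))g=x_i(\alpha^\sigma)-x_i(\alpha_0^\sigma)\qquad(i\in T_0,\ \alpha\in[k]).$$
So $\pi(h)$ determines the restriction of $g$ to $W'$. This equation also shows that $Q$ has a base $B$ of size at most $w+1$: take $A$ together with at most $w$ classes whose differences from $\alpha_0$ span $W'$. The setwise stabilizer of $B$ embeds in $\Sym(B)$ and has index at most $\binom k{|B|}$ in $Q$. By~\eqref{e:len},
\begin{equation}\label{e:Q}
\len(Q)=O(w\log(2k/w)).
\end{equation}

\smallskip\noindent{\sc Claim.} If $T_0\subseteq T\subsetneq[r]$, then there is $T'\supsetneq T$ such that $\pi(M_{T'})\subsetneq\pi(M_T)$ and the number of $T'$-classes exceeds the number of $T$-classes by at least $2^{t-1}-1$, where $t=|T'\setminus T|$.
\smallskip

Choose $h=(\sigma,g)\in M_T$, and for $\alpha\in[k]$ define elements of $W^r$ by
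$$\xi(\alpha)=\big((x_i(\alpha)-x_i(\alpha_0))g\big)_i,\qquad\eta(\alpha)=\big(y_i(\alpha)-y_i(\alpha_0^\sigma)\big)_i.$$
Call a set $S\supseteq T$ \defn{good} if the $\xi(\alpha)$ and the $\eta(\alpha)$ project to the same multiset in $W^S$. We check that $S$ is good if and only if $\pi(h)\in\pi(M_S)$.

If $S$ is good, there is a permutation $\sigma'$ such that $\xi(\alpha)$ and $\eta(\alpha^{\sigma'})$ agree on $S$ for all $\alpha$. Then $(\sigma',g)\in M_S$. Since $\eta(\alpha^{\sigma'})$ and $\eta(\alpha^\sigma)$ agree on $T_0$, this element has image $\pi(h)$. Conversely, let $(\sigma',g')\in M_S$ have image $\pi(h)$. Then $g'$ and $g$ agree on $W'$, and $A^{\sigma'}=A^\sigma$. For $i\in S$ the map $x_i$ is constant on $A$, so $y_i$ is constant on $A^{\sigma'}$, and $y_i(\alpha_0^{\sigma'})=y_i(\alpha_0^\sigma)$. Hence $\xi(\alpha)$ and $\eta(\alpha^{\sigma'})$ agree on $S$, and $S$ is good.

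Thus $T$ is good and $[r]$ is not. Let $T'\supsetneq T$ be minimal subject to not being good, so $\pi(M_{T'})\subsetneq\pi(M_T)$. Take the difference of the two multiplicity functions on $W^{T'}$, and fix the coordinates in $T$ so that it remains non-zero. We obtain a non-zero integer function on $W^t$ whose sums along each coordinate direction vanish. Such a function is positive at $2^{t-1}$ or more points. This standard fact follows by induction, since at least two slices in the last coordinate are non-zero. So some $T$-class splits into at least $2^{t-1}$ classes for $T'$, and the claim is proved.

Applying the claim repeatedly gives $T_0\subsetneq T_1\subsetneq\dots\subsetneq T_s=[r]$. The groups $\pi(H_{T_j})$ with $j<s$ strictly decrease, so $s\le\len(Q)+1$. With $t_j=|T_j\setminus T_{j-1}|$ we have $\sum_j(2^{t_j-1}-1)\le k$. By concavity of the logarithm,
$$r-|T_0|=\sum_jt_j\le s\big(1+\log(1+k/s)\big).$$
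The right-hand side increases with $s$. So~\eqref{e:Q} gives $r=O(w\log^2(2k/w))+|T_0|=O(\sqrt{kw})$.
\end{proof}

\subsection{Proving Theorem~\ref{t:asymp} and Corollary~\ref{c:all}}

\begin{proof}[Proof of Theorem~\ref{t:asymp}]
Lemma~\ref{l:lower} and~\eqref{e:rc} give $\rc(G)\ge m(G_0)-3$. If $L$ is any natural normal subgroup, of dimension $m$, then applying the lemma with $L$ in place of $G_0$ gives $\H(G)\ge\H(L)\ge m-4$. This proves the lower bounds.

For the upper bounds, by~\eqref{e:rc} and Proposition~\ref{p:structure} we may assume that $G_0$ has a natural normal subgroup $L$ of dimension $m>\sqrt d$ with $\I(G_0)\le m+O(\sqrt d)$. This gives the bound on $\H(G)$, and also the bound on $\rc(G)$ unless $L$ is symmetric.

Suppose that $L=\Alt(k)$ is symmetric. Since $\widehat L=\mathrm{Aut}(L)$ lies in the span of $L$, we have $G_0=\widehat L\times C$ with $C={\bf C}_{G_0}(L)$. Also $V=U_0\otimes_{\F_p}W$, where $W$ is an $\F_q$-space of dimension $w=d/m<k$ and $C\le\GL(W)$. Thus $V$ is a submodule of $W^k/W$. Lemma~\ref{l:sym} and~\eqref{e:rc} give $\rc(G)=O(\sqrt d)$.
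\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:all}]
The kernel of the action of $G_0$ on the summands embeds in $G_1^t$, acting componentwise. Each step in an irredundant sequence for $G_1^t$ reduces one of the factors, so $\I(G_0)\le t\,\I(G_1)+3t/2$ by~\eqref{e:len}. Now $\I(G_1)\le m^*(G_1)+O(\sqrt n)$ by Proposition~\ref{p:structure}, and~\eqref{e:rc} completes the proof.
\end{proof}

\section{Some affine groups having relational complexity $d$, $d+1$ or $d+2$}\label{sec:exact}

We now calculate $\rc(G)$ when $G_0$ has a natural normal subgroup of dimension $d$, and deduce Theorem~\ref{t:gap}.

\begin{proposition}\label{p:exact}
Let $d\ge16$, and let $L$ be a natural normal subgroup of $G_0$ of dimension $d$. If $L$ is not symmetric, then $\rc(G)$ is given by the formula in Theorem~\ref{t:gap}. If $L$ is symmetric, then $\rc(G)\le d$.
\end{proposition}

\subsection{Cosets of reflections}
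A \defn{reflection} is an invertible linear map $x\mapsto x+f(x)a$ with $0\ne f\in V^*$ and $0\ne a\in V$; transvections are allowed. We call $f$ a \defn{functional} of the reflection. The next lemma generalizes the constructions given for $\Omega_d^\pm(2)$ and the alternating groups in~\cite[Section~5]{dVGS}.

\begin{lemma}\label{l:reflections}
Let $d\ge2$, and let $\mathcal R$ be a set of reflections that generates an irreducible group and is closed under conjugation by that group. Suppose that $\mathcal R\not\subseteq G_0$, and that $\rho^{-1}\rho'\in G_0$ for all $\rho,\rho'\in\mathcal R$. Then $\rc(G)\ge d+1$.
\end{lemma}

\begin{proof}
We show by induction on $s\le d$ that there are functionals $f_0,\dots,f_s$ of members of $\mathcal R$ which span an $s$-dimensional space $S$ and satisfy a linear relation with no zero coefficient. For $s=1$ take $f_0=f_1$. If $s<d$, then some $\rho\in\mathcal R$, say $x\mapsto x+f(x)a$, does not stabilize $S$. So $f\notin S$, and $f_j(a)\ne0$ for some $j$. The functional $x\mapsto f_j(x\rho)$ equals $f_j+f_j(a)f$, and belongs to a conjugate of a member of $\mathcal R$. Replacing $f_j$ by the two functionals $f$ and $f_j+f_j(a)f$ completes the induction.

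After rescaling, we have reflections $\rho_i\colon x\mapsto x+f_i(x)a_i$ in $\mathcal R$, for $0\le i\le d$, such that $\sum_if_i=0$ and $f_1,\dots,f_d$ is a basis of $V^*$. Let $P_1,\dots,P_d$ be the dual basis and let $P_0=0$. Put $\gamma_i=\rho_i$ for $i\ge1$, and let $\gamma_0$ be the affine map $x\mapsto x\rho_0+a_0$. Then $\gamma_i$ fixes $P_j$ for all $j\ne i$.

Let $I=(P_0,\dots,P_d)$ and $J=I^{\gamma_0}$. The elements $\gamma_i^{-1}\gamma_0\in G$ show that $I\sim_dJ$. The only affine map taking $I$ to $J$ is $\gamma_0$, which is not in $G$.
\end{proof}

\subsection{The group $\GL_d(2)$ over a larger field}

\begin{lemma}\label{l:binary}
Let $q$ and $d\ge4$ be even, and let $G_0=\GL_d(2)\le\GL_d(q)$. Then $\rc(G)\le d$.
\end{lemma}

\begin{proof}
By Theorem~\ref{t:dvgs}, it is enough to rule out a critical pair $I=(P_0,\dots,P_d)$, $J$ of $(d+1)$-tuples. Let $\epsilon_0,\dots,\epsilon_d$ be the images of the standard basis vectors in $\F_q^{d+1}/\langle(1,\dots,1)\rangle$. Let $C_I$ be the set of vectors $\sum_i\varphi(P_i)\epsilon_i$, where $\varphi$ runs over the functionals on $V$ with coefficients in $\F_2$. This is an $\F_2$-space of dimension at most $d$. Two tuples are equivalent if and only if these spaces coincide, and the same applies to subtuples. So
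$$C_I\ne C_J,\qquad C_I+\F_q\epsilon_i=C_J+\F_q\epsilon_i\quad\text{for all }i.$$

Without loss of generality there is $x\in C_J\setminus C_I$. For each $i$ we have $x\in C_I+\lambda_i\epsilon_i$ with $\lambda_i\ne0$. So $C_I$ contains the space $C(\lambda)$ of sums of an even number of the $\lambda_i\epsilon_i$. As $d+1$ is odd, $C(\lambda)$ has dimension $d$, and thus $C_I=C(\lambda)$. The sequence $\lambda$ is not constant, since otherwise $\lambda_0\epsilon_0=\sum_{i\ge1}\lambda_i\epsilon_i\in C_I$ and $x\in C_I$. By dimensions $C_I\not\subseteq C_J$, so in the same way $C_J=C(\mu)$ with $\mu$ not constant.

Choose $j$ with $\lambda_j\ne\mu_j$. For each $i\ne j$ we have $\mu_j\epsilon_j\in C(\lambda)+\F_q\epsilon_i$. Comparing the coordinates other than $i$, we find a constant $\nu\ne0$ such that $\lambda_l=\nu$ for all $l\ne i,j$, and $\mu_j\in\{\nu,\nu+\lambda_j\}$. Varying $i$ shows that $\lambda_l=\nu$ for all $l\ne j$. As $\lambda$ is not constant, no other index $j$ has this property. Hence $\mu_l=\nu$ for all $l\ne j$, and $\mu_j=\nu+\lambda_j$ because $\mu$ is not constant. But $\nu\epsilon_j=\sum_{l\ne j}\nu\epsilon_l\in C(\lambda)$, so $C(\mu)=C(\lambda)$, a contradiction.
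\end{proof}

\subsection{Proving Proposition~\ref{p:exact}}
We take $V=U_0\otimes_{\F_{q_0}}\F_q$. By Theorem~\ref{t:dvgs}, we have $\rc(G)=d+2$ if $L=\SL_d(q_0)<G_0\cap\GL_d(q_0)$. We exclude this case from now on, so $\rc(G)\le d+1$.

\subsubsection{Suppose that $\widehat L\not\le G_0$}
The group $\widehat L$ is generated by $L$ and reflections, so it contains a reflection $\rho\notin G_0$. The set $\mathcal R=\rho^L$ lies in the coset $\rho L$ and is invariant under $\langle L,\rho\rangle$. It generates a group containing $[L,\rho]=L$, the equality holding because $L$ is quasisimple and $\rho$ is not scalar. So $\rc(G)=d+1$ by Lemma~\ref{l:reflections}.

\subsubsection{Suppose that $L$ is classical and $\widehat L\le G_0$}
Let $z\in U_0$ be non-zero and singular, and let $\Pi=z^\perp$. In the linear case let $\Pi$ be any hyperplane of $U_0$ containing $z$. We use the following observation. If two affinely independent tuples in $\Pi$ are congruent modulo $\langle z\rangle$, then the affine map between their spans has an isometry as its linear part. So they are equivalent under $G$, by Witt's lemma.

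Assume that $q_0>2$. There are distinct $\alpha,\beta\in(\F_{q_0}^*)^d$ with $\sum\alpha_i=\sum\beta_i=1$. Since $\GL(\Pi)$ is transitive on non-zero vectors, we can choose an affine basis $P_1,\dots,P_d$ of $\Pi$ with $\sum(\beta_i-\alpha_i)P_i=z$. Put
$$I=\Big(P_1,\dots,P_d,\sum\alpha_iP_i\Big),\qquad J=\Big(P_1,\dots,P_d,\sum\beta_iP_i\Big).$$
Any $d$ entries of either tuple are affinely independent, so $I\sim_dJ$ by the observation. No affine map takes $I$ to $J$. Hence $\rc(G)=d+1$.

Assume that $q_0=2$ and $d$ is odd, so $L=\GL_d(2)$. Let $e_1,\dots,e_d$ be a basis of $U_0$. The tuples $(0,e_1,\dots,e_d)$ and $(0,e_1,\dots,e_{d-1},\sum_{i<d}e_i)$ from~\cite{dVGS} are $d$-equivalent, and only the first is affinely independent. So $\rc(G)=d+1$.

Assume that $q_0=2$ and $d$ is even. Choose an affine basis $P_1,\dots,P_d$ of $\Pi$ with sum $z$. Replacing $P_1$ by $P_1+z=P_2+\dots+P_d$ gives an affinely dependent tuple in which any $d-1$ entries are affinely independent. By the observation, $\rc(G)\ge d$.

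Suppose for a contradiction that $\rc(G)=d+1$, and take $I$, $J$ and the $g_i$ as in Lemma~\ref{l:critical}. The normalizer of $L$ preserves the $\F_2$-span of $L$, so lies in $\GL_d(2)\times\F_q^*$. As $L$ preserves a unique form of the relevant kind, $G_0\le\widehat L\times\F_q^*$. Write the linear part of $g_i$ as $\zeta h$ with $h\in\widehat L$. Then $\zeta^{-1}$ is an eigenvalue of $h\in\GL_d(2)$ of multiplicity greater than $d/2$, so $\zeta\in\F_2$ and $\zeta=1$. Thus $I\sim_dJ$ under $V\rtimes\widehat L$. By Lemma~\ref{l:binary}, and since $P_1=Q_1=0$, some $g\in\GL_d(2)$ maps $I$ to $J$.

Fix an $\F_2$-basis of $\F_q$, and let $S\le U_0$ be spanned by the components of the $P_j$ with respect to it. For any $i$ and $j$, some element of $\widehat L$ agrees with $g$ on $P_i$ and $P_j$, and hence on their components. So the restriction of $g$ to $S$ is an isometry. By Witt's lemma some element of $\widehat L$ maps $I$ to $J$, a contradiction. Therefore $\rc(G)=d$.

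\subsubsection{Suppose that $L$ is symmetric}
Here $G_0=\Sym(k)\times Z$ with $Z$ scalar, and $17\le k\le d+2$. Suppose that $r=\rc(G)=d+1$, and use the notation of Lemma~\ref{l:critical}. For $1<i<r$, the element $g_i$ is linear, say $g_i=\zeta_i\sigma_i$. An eigenvalue other than $1$ of a permutation matrix has algebraic multiplicity at most $k/2<d-2$. So $\zeta_i=1$. Then $\sigma_i-1$ has rank at most $4$ on $\F_q^k$, and $\sigma_i$ moves at most $8$ points.

Regard $V$ as a submodule of $\F_q^k/\F_q$, and lift each $P_j$ to $x_j\in\F_q^k$. Since $\sigma_i$ fixes a point of $[k]$, it fixes $x_j$ itself for $j\ne i,r$. The vectors $x_r^{\sigma_i}-x_r$ differ from one another by constants, and each has at most $8$ non-zero coordinates. As $k>16$, they all equal the same vector $\delta$. Hence the $d$-tuples $(x_2,\dots,x_r)$ and $(x_2,\dots,x_{r-1},x_r+\delta)$ are $(d-1)$-equivalent under $\Sym(k)$, but not equivalent. This contradicts Lemma~\ref{l:wreath} with $A=1$, because $2\log(2k)\le d-1$. The proposition is proved.\qed

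\subsection{Proving Theorem~\ref{t:gap}}
By Proposition~\ref{p:exact}, it remains to show that $m(G_0)=d$ when $d$ is large, $G_0$ is primitive and $\rc(G)>d/2+3$. By~\eqref{e:rc} we have $\I(G_0)>d/2+1>c_1\sqrt d$. Take $m$, $b$ and $e$ as in Proposition~\ref{p:structure}. If $e\ge2$, then
$$\I(G_0)\le\frac de+\frac e2\le\frac d2+1.$$
If $e=1$ and $b\ge2$, then $\I(G_0)\le m+b-1\le d/2+1$. So $m=d$. If the natural normal subgroup of dimension $d$ were symmetric, then $m(G_0)=0$, contrary to Theorem~\ref{t:asymp}.\qed

\section{Affine groups having relational complexity at least $d+1$}\label{sec:top}

In this section $d\ge16$ and $G_0$ is irreducible.

\subsection{The imprimitive case}

\begin{proposition}\label{p:imprimitive}
Suppose that $G_0$ is imprimitive. Then $\rc(G)\le d+1$, with equality if and only if $G_0$ is as in Theorem~\ref{t:top}\eqref{monomial}.
\end{proposition}

\begin{proof}
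If $G_0$ is as in Theorem~\ref{t:top}\eqref{monomial}, then Lemma~\ref{l:reflections} applies to the set of reflections in $D_\ell\rtimes\Sym(d)$ that interchange two coordinate lines. So $\rc(G)\ge d+1$.

Conversely, suppose that $r=\rc(G)\ge d+1$, and use the notation of Lemma~\ref{l:critical}. Let $G_0$ permute the summands of $V=V_1\oplus\dots\oplus V_t$, where $t\ge2$ and $\dim V_j=n$. Put
$$\Gamma=\begin{cases}\AGL_n(q)^t&\text{if }n\ge3,\\ \AGL_n(q)\wr\Sym(t)&\text{if }n\le2.\end{cases}$$
A linear map that moves a summand has fixed space of codimension at least $n$, so every $g_i$ lies in $\Gamma$. By Theorem~\ref{t:dvgs}, $\rc(\Gamma)\le n+2\le d$ if $n\ge3$. By Lemma~\ref{l:wreath}, $\rc(\Gamma)\le(n+2)\log(2d/n)\le d$ if $n\le2$. Hence $J=I^\gamma$ for some $\gamma\in\Gamma\setminus G$.

For each $i$, the element $g_i\gamma^{-1}$ moves $P_i$ and fixes the other entries of $I$. So $I$ is affinely independent and $r=d+1$. The linear part $\rho_i$ of $g_i\gamma^{-1}$ is a reflection, whose functional $f_i$ may be taken to be the linear part of the $i$th barycentric coordinate with respect to $I$. The $f_i$ span $V^*$, and up to scalars their only relation is $\sum f_i=0$. Therefore
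\begin{equation}\label{e:connected}
\text{there is no decomposition $V^*=S\oplus S'$ with $S,S'\ne0$ and every $f_i$ in $S\cup S'$.}
\end{equation}
Also $\rho_i\notin G_0$ and $\rho_i\rho_j^{-1}\in G_0$ for all $i$ and $j$.

If $n\ge2$, then each $\rho_i$ stabilizes every summand, so $f_i$ vanishes on all summands but one. This contradicts~\eqref{e:connected}. So $n=1$ and $G_0$ is monomial. Each $\rho_i$ is either diagonal, or is an involution interchanging two coordinate lines and fixing the other basis vectors. By~\eqref{e:connected}, the interchanged pairs are the edges of a connected graph on $[d]$. After rescaling the basis, we may assume that the $\rho_i$ belonging to a spanning tree are permutation matrices. They generate $\Sym(d)$, so $G_0$ contains $\Alt(d)$ and no transposition.

As the $f_i$ span $V^*$, some $\rho=\rho_i$ is not a permutation matrix. We have $\rho\tau\in G_0$ for every transposition $\tau$. We claim that $G_0$ contains a conjugate of $\mathrm{diag}(\zeta,\zeta^{-1},1,\dots,1)$ under $\Sym(d)$, for some $\zeta\ne1$. If $\rho$ interchanges two lines, take $\rho\tau$ with $\tau$ interchanging the same lines. If $\rho$ is diagonal, choose a $3$-cycle $\sigma$ moving the position of its non-trivial entry and a transposition $\tau$ disjoint from $\sigma$, and take $(\rho\tau)\big((\rho\tau)^\sigma\big)^{-1}=\rho(\rho^\sigma)^{-1}$.

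Passing to a power, we may assume that $\zeta$ has prime order $\ell$. The $\Alt(d)$-conjugates of this matrix generate $D_\ell$, as required.
\end{proof}

\subsection{The primitive case}
As in~\cite[Section~6]{dVGS}, we appeal to a theorem of Guralnick and Saxl. We need the following consequence of~\cite[Theorem~7.A]{GS}.

\begin{known}\label{t:gs}
Let $d>10$, and let $H$ be a finite primitive subgroup of $\GL_d(\K)$ that preserves no non-trivial tensor decomposition, even up to permuting the factors. If some non-identity element of $H$ has fixed space of codimension at most $2$, then $H$ has a normal subgroup conjugate to a standard group of dimension $d$.
\end{known}

\begin{proof}[Proof of Theorem~\ref{t:top}]
By Propositions~\ref{p:exact} and~\ref{p:imprimitive}, it is enough to show that if $G_0$ is primitive and $\rc(G)\ge d+1$, then $G_0$ has a natural normal subgroup of dimension $d$. We check the hypotheses of Theorem~\ref{t:gs}. Lemma~\ref{l:critical} provides the required element.

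By~\eqref{e:rc}, $\I(G_0)\ge d-1$. So $G_0$ is absolutely irreducible, as otherwise it would be linear over a proper extension field and $\I(G_0)\le d/2$. If $G_0$ permuted the factors of a non-trivial tensor decomposition of $\overline V$, then there would be at most $\log d$ factors. Lemma~\ref{l:tensor} and~\eqref{e:len} would give
$$\I(G_0)<\frac d2+1+\frac32\log d\le d-1.$$

Finally, suppose that $G_0$ is imprimitive over $\K$, and hence over a finite extension $\F_{q'}$. A critical pair for $G$ remains inequivalent under $\F_{q'}^d\rtimes G_0$, so this group has relational complexity at least $d+1$. By Proposition~\ref{p:imprimitive}, in a suitable basis over $\F_{q'}$ the group $G_0$ is monomial and contains $D_\ell$. Let $\zeta$ be a primitive $\ell$th root of unity. The element $\mathrm{diag}(\zeta,\dots,\zeta,\zeta^{1-d})$ of $G_0\le\GL_d(q)$ has eigenvalue $\zeta$ with multiplicity greater than $d/2$, so $\zeta\in\F_q$. The coordinate lines are the common eigenspaces of $D_\ell$, and are therefore defined over $\F_q$. This contradicts the primitivity of $G_0$.
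\end{proof}

\section{Sharpness}\label{sec:sharp}

\subsection{The error term in Theorem~\ref{t:asymp}}
Let $G_0=\SL_s(2)$ act on $V=\Lambda^2(\F_2^s)$, with $s$ large and $d=\binom s2$. This group is irreducible and has no proper subgroup of index at most $d$, so it is primitive. Moreover $m^*(G_0)=0$. Put $u_i=e_1\wedge e_i$ and $u=u_2+\dots+u_{s-1}$. The stabilizer of $e_1$ induces $\GL_{s-1}(2)$ on $\langle u_2,\dots,u_s\rangle$. So the tuples $(u_2,\dots,u_{s-1},u)$ and $(u_2,\dots,u_{s-1},u+u_s)$ are $(s-2)$-equivalent but not equivalent. Hence $\rc(G)\ge s-1\ge\sqrt d$.

\subsection{The bound in Theorem~\ref{t:gap}}
Let $d=2n$ with $n\ge3$, let $E=\F_{q^2}$, and let $G_0$ be the extension of $\GL_n(E)$ by the automorphism $x\mapsto x^q$. This group is transitive on non-zero vectors, hence primitive. We have $\I(G_0)\le n+1$, so $\rc(G)\le n+3$.

Two tuples in $E^n$ are equivalent under $G$ if and only if their spaces of affine dependencies over $E$ are equal or Galois conjugate. Choose $\alpha\in(E^*)^3$ and $\beta\in(E^*)^n$, each with coordinate sum zero and with first two coordinates $1,\theta$, where $\theta\notin\F_q$. Neither is proportional to its conjugate. Let $\beta'$ be the conjugate of $\beta$. There are $(n+3)$-tuples $I$ and $J$ in $E^n$ with dependency spaces $\langle(\alpha,0),(0,\beta)\rangle$ and $\langle(\alpha,0),(0,\beta')\rangle$. They are inequivalent. Deleting one of the first three entries leaves conjugate dependency spaces, and deleting any other entry leaves equal ones. Thus $\rc(G)=d/2+3$.

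\subsection{Imprimitive groups}
Fix $p$ and $2\le s<d$. Choose a prime $\ell\ne p$ with $\ell\equiv1\pmod d$, and a power $q$ of $p$ with $\ell\mid q-1$. Let $\theta\in\F_\ell^*$ have order $d$, and let $\zeta\in\F_q^*$ have order $\ell$. Let $N$ be the group of matrices
$$\mathrm{diag}\big(\zeta^{f(\theta)},\zeta^{f(\theta^2)},\dots,\zeta^{f(\theta^d)}\big),\qquad f\in\F_\ell[x],\quad\deg f<s,$$
and let $G_0$ be generated by $N$ and the cyclic shift of the coordinates. The $d$ coordinate characters of $N$ are distinct and are permuted transitively, so $G_0$ is irreducible.

Any $s$ diagonal entries of an element of $N$ can be prescribed freely in $\langle\zeta\rangle$, and they determine the element. So the tuples $(e_1,\dots,e_{s+1})$ and $(\zeta e_1,e_2,\dots,e_{s+1})$ are $s$-equivalent but not equivalent under $G_0$. Since $\I(G_0)\le\len(G_0)\le s+\log d$, we obtain
$$s+1\le\rc(G)\le s+2+\log d.$$
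Thus there is no gap as in Theorem~\ref{t:gap} for irreducible groups in general.

\end{document}
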